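# Large indecomposable Cohen–Macaulay modules over orders of arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Psaroudakis and Rump proved that an order over a complete regular local ring has finite representation type if and only if all its accessible big Cohen–Macaulay modules are direct sums of finitely generated modules. We prove the stronger form of Auslander's theorem, which concerns indecomposable modules, in every dimension. Every order of infinite type over a complete Cohen–Macaulay local ring has an infinitely generated indecomposable balanced big Cohen–Macaulay module. It can be chosen countably generated, or pure-injective. For an isolated singularity over a regular base, it can be chosen free of countable rank over the base. We also show that the accessible modules are exactly the modules that are free over the base.

## 1. Introduction

Let $(R,\mathfrak m)$ be a complete Cohen–Macaulay local ring of dimension $d$. Let $\Lambda$ be an *$R$-order*, that is, a module-finite $R$-algebra that is maximal Cohen–Macaulay over $R$. Write $\operatorname{CM}\Lambda$ for the category of finitely generated left $\Lambda$-modules that are maximal Cohen–Macaulay over $R$.

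The order has *finite type* if $\operatorname{CM}\Lambda$ has finitely many indecomposables up to isomorphism. It is an *isolated singularity* if every $N\in\operatorname{CM}\Lambda$ is locally projective on the punctured spectrum of $R$. Equivalently, $\operatorname{Ext}^1_\Lambda(N,L)$ has finite length for all $N,L\in\operatorname{CM}\Lambda$.

Let $\mathcal B$ be the class of $\Lambda$-modules on which every system of parameters of $R$ is a weak regular sequence. A *big CM module* is a module $M\in\mathcal B$ with $M\ne\mathfrak mM$; thus our big CM modules are always balanced. When $R$ is regular, a *lattice* is a $\Lambda$-module that is $R$-free, of any rank.

### Known results

- For $d=0$, finite type is equivalent to every module being a direct sum of finitely generated ones (Ringel–Tachikawa [RT], Auslander [A1]). Auslander proved more: in infinite type there is an infinitely generated *indecomposable* module. It can be chosen pure-injective [Pr, §5.3.4].
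- Lattices of infinite rank over classical orders ($d=1$) were treated by Butler–Campbell–Kovács [BCK] and by Rump [Ru], who constructed large indecomposables.
- For regular $R$ and any $d$, Psaroudakis and Rump [PR, Theorem 5.18] proved that $\Lambda$ has finite type if and only if every *accessible* module is a direct sum of finitely generated ones. The definition is recalled in §7. For $\Lambda=R$, Bahlekeh, Fotouhi and Salarian [BFS] proved a similar theorem for big CM modules with an $\mathfrak m$-primary cohomological annihilator.
- For *Gorenstein* orders, Nakamura [Na, Theorem 1.2], extending Beligiannis [Be], characterized finite type by decompositions of Gorenstein-projective modules, and by the indecomposable pure-injective objects of their stable category. He announced the equivalence (1)⇔(4) below for Gorenstein orders [Na, Remark 1.3].

### New results

**Theorem A.** For every $R$-order $\Lambda$, the following are equivalent.

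1. $\Lambda$ has finite type.
2. Every big CM module has a nonzero finitely generated direct summand.
3. Every countably generated indecomposable big CM module is finitely generated.
4. Every pure-injective indecomposable big CM module is finitely generated.

**Theorem B.** Let $R$ be regular. Then the accessible modules are exactly the lattices, and the following are equivalent.

1. $\Lambda$ has finite type.
2. Every lattice is a direct sum of finitely generated modules.
3. Every lattice of countable rank is a direct sum of finitely generated modules.
4. $\Lambda$ is an isolated singularity and has no indecomposable lattice of countably infinite rank.

The isolated singularity condition cannot be dropped from B(4); see Example 9. Nevertheless, large indecomposable lattices exist for many other orders.

**Theorem C.** Let $R$ be regular. Suppose that, for some $n$, the modules $N/\mathfrak m^nN$ with $N\in\operatorname{CM}\Lambda$ have altogether infinitely many non-isomorphic indecomposable summands. Then $\Lambda$ has an indecomposable lattice of countably infinite rank.

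The hypothesis holds if uncountably many non-isomorphic indecomposables of $\operatorname{CM}\Lambda$ are locally projective on the punctured spectrum.

Theorem B contains [PR, Theorem 5.18], which we do not use. That theorem produces, in infinite type, a module that fails to split into finitely generated ones. We produce indecomposable modules, and Theorem A needs no regularity, Gorenstein or isolated singularity hypothesis. To my knowledge, the existence of indecomposable lattices of infinite rank in B(4) is new for $d\ge2$, even for commutative Gorenstein rings.

The construction in §4 adapts Auslander's minimal elements [A1]. The main additional ideas are to arrange that the *completion* of a direct limit is indecomposable, and then to find a dense lattice inside that completion.

## 2. Preliminaries

Write $\overline M=M/\mathfrak mM$, and $\bar f$ for the map induced by $f$. The $\mathfrak m$-adic completion $\widehat M$ is separated and satisfies $\widehat M/\mathfrak m^n\widehat M=M/\mathfrak m^nM$. We use four standard facts.

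**(F1)** Finitely generated $\Lambda$-modules are pure-injective, by Matlis duality. The indecomposable ones have local endomorphism rings. For finitely generated $N$, a power of $\operatorname{rad}\operatorname{End}N$ lies in $\mathfrak m\operatorname{End}N$.

A map of finitely generated modules is *radical* if none of its components between indecomposable summands is invertible. If the source is indecomposable, this means that the map is not a split monomorphism.

**(F2)** If $\Lambda$ is an isolated singularity, every $N\in\operatorname{CM}\Lambda$ has a radical map $a_N:N\to N^+$ in $\operatorname{CM}\Lambda$ through which all radical maps from $N$ to modules in $\operatorname{CM}\Lambda$ factor.

One takes the direct sum of the left almost split maps of the indecomposable summands. These are canonical duals of right almost split maps over $\Lambda^{\rm op}$. The latter come from almost split sequences [A2] or, for a projective $P$, from a Cohen–Macaulay approximation of $\operatorname{rad}P$ [AB].

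**(F3)** A module $M$ lies in $\mathcal B$ if and only if $\operatorname{Tor}^R_1(R/(\mathbf t),M)=0$ for every $R$-regular sequence $\mathbf t$ [Ho, Proposition 2.4]. For Gorenstein $R$, this says that $M$ is Gorenstein flat over $R$ ([Ho, Theorem B], [EJ, Theorem 10.3.8]). The completion of a big CM module is big CM [BH, Corollary 8.5.3].

**(F4)** A class of modules is *definable* if it is closed under products, direct limits and pure submodules. Every module in a definable class embeds purely in a product of indecomposable pure-injective modules from that class ([Kr, §2], [Pr, Chapter 5]).

The class $\mathcal B$ is definable, since it is given by the conditions
$$t_iw\in(t_1,\dots,t_{i-1})M\ \Longrightarrow\ w\in(t_1,\dots,t_{i-1})M.$$
By (F3) it is closed under extensions. Its finitely generated members form $\operatorname{CM}\Lambda$. The next lemma extends [Ho, Theorem B] to orders.

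**Lemma 1.** Every $M\in\mathcal B$ is a direct limit of modules in $\operatorname{CM}\Lambda$.

*Proof.* The ring $R$ is a quotient of a complete Gorenstein local ring of dimension $d$. Passing to that ring preserves $\operatorname{CM}\Lambda$ and can only enlarge $\mathcal B$. So assume that $R$ is Gorenstein.

By (F3), there is an $R$-linear embedding $M\to F$ with $F$ flat and $F/M$ Gorenstein flat. It factors through the adjoint $\Lambda$-linear map
$$M\to J=\operatorname{Hom}_R(\Lambda,F)\cong\operatorname{Hom}_R(\Lambda,R)\otimes_RF.$$
By Lazard's theorem, $J$ is a direct limit of modules in $\operatorname{CM}\Lambda$. For a regular sequence $\mathbf t$, the map $M/\mathbf tM\to F/\mathbf tF$ is injective, hence so is $M/\mathbf tM\to J/\mathbf tJ$. Thus $J/M\in\mathcal B$ by (F3).

We prove by induction on $r\le d$ that every map $E\to M$, with $E$ finitely generated and $M\in\mathcal B$, factors through a finitely generated module of depth at least $r$. The case $r=0$ is trivial.

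For $r>0$, factor $E\to J$ as $E\xrightarrow{u}N\xrightarrow{v}J$ with $N\in\operatorname{CM}\Lambda$. By induction, $\operatorname{coker}u\to J/M$ factors through a finitely generated $E'$ of depth at least $r-1$. Add a finite free summand to $N$, extending $v$ compatibly, so that $N\to E'$ becomes surjective. Its kernel $K$ has depth at least $r$. Since $u(E)\subseteq K$ and $v(K)\subseteq M$, the induction is complete.

The case $r=d$ is the usual criterion for being a direct limit of modules in $\operatorname{CM}\Lambda$ [PR, Lemma 5.3]. ∎

For regular $R$, put $\omega=\operatorname{Hom}_R(\Lambda,R)$. Every lattice $X$ fits into an $R$-split exact sequence
$$0\to X\to\operatorname{Hom}_R(\Lambda,X)\cong\omega^{(I)}\to X'\to0.\tag{1}$$
Here $X'$ is a lattice, because projective $R$-modules are free. Also $\operatorname{Ext}^i_\Lambda(X,\omega)\cong\operatorname{Ext}^i_R(X,R)=0$ for $i>0$.

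## 3. Orders of finite type

We use Auslander's method of passing to the endomorphism ring of an additive generator.

**Proposition 2.** Let $\Lambda$ have finite type.

(a) Every big CM module has a nonzero finitely generated summand.

(b) If $R$ is regular, every lattice is a direct sum of finitely generated modules.

*Proof.* Write $\operatorname{CM}\Lambda=\operatorname{add}G$, with $\Lambda$ a summand of $G$. Put $\Gamma=\operatorname{End}G$, and let $e\in\Gamma$ be the projection onto $\Lambda$. The functor $h=\operatorname{Hom}_\Lambda(G,-)$ takes values in right $\Gamma$-modules. It preserves direct sums, and $h(M)e\cong M$.

(a) Suppose $M\in\mathcal B$ has no nonzero finitely generated summand. By Lemma 1, write $M=\varinjlim N_\alpha$ with $N_\alpha\in\operatorname{CM}\Lambda$. A map $f:N\to M$, with $N\in\operatorname{CM}\Lambda$ indecomposable, lifts to some $N_\alpha$. If all the resulting maps $N\to N_\beta$ for $\beta\ge\alpha$ were split monomorphisms, then $f$ would be a pure monomorphism, and it would split by (F1). So $f$ factors through a radical map in $\operatorname{CM}\Lambda$.

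It follows that $h(M)=h(M)\operatorname{rad}\Gamma$. By (F1), $h(M)=\mathfrak mh(M)$, and so $M=\mathfrak mM$.

(b) A finitely generated $\Gamma$-module $C$ fits into an exact sequence
$$0\to h(K)\to h(G_1)\to h(G_0)\to C\to0,$$
where $G_i\in\operatorname{add}G$ and $K=\ker(G_1\to G_0)$. A right $\operatorname{add}G$-approximation of $K$ is surjective, and its kernel has depth at least $\min(d,\operatorname{depth}K+1)$. Iterating gives $\operatorname{pd}C\le d+2$. Hence $\Gamma$ has finite right global dimension.

If $Ce=0$, then $G_1\to G_0$ is surjective, so $K\in\operatorname{CM}\Lambda$ and $\operatorname{pd}C\le2$. An arbitrary module killed by $e$ has a continuous filtration with cyclic factors killed by $e$. By Auslander's lemma, it too has projective dimension at most $2$.

Choose a lattice $X$ with $p=\operatorname{pd}h(X)$ maximal, and suppose $p\ge1$. Sequence (1) gives an exact sequence
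$$0\to h(X)\to h(\omega)^{(I)}\to h(X')\to C\to0$$
with $Ce=0$. The image of the middle map has projective dimension at most $\max(p,1)=p$. Therefore $\operatorname{pd}h(X)\le p-1$, a contradiction.

So $h(X)$ is projective for every lattice $X$. As $\Gamma$ is semiperfect, $h(X)\cong\bigoplus h(G_\alpha)$ with $G_\alpha\in\operatorname{add}G$. Multiplying by $e$ gives $X\cong\bigoplus G_\alpha$. ∎

## 4. Isolated singularities of infinite type

The following is the classical lifting argument of Maranda, in its higher-dimensional form (compare [Yo, Chapter 6]).

**Lemma 3.** Let $N\in\operatorname{CM}\Lambda$ be locally projective on the punctured spectrum. There is $n\ge1$ such that, for every $M\in\mathcal B$, each map $N\to M/\mathfrak m^nM$ agrees modulo $\mathfrak m$ with a map $N\to M$. In particular, so does each map $N\to\widehat M$.

*Proof.* Choose parameters $t_1,\dots,t_d$ that annihilate $\operatorname{Ext}^1_\Lambda(N,\Omega N)$. Multiplication by $t_i$ on $N$ then factors through a projective module, so $t_i$ annihilates $\operatorname{Ext}^1_\Lambda(N,-)$. Take $n$ with $\mathfrak m^n\subseteq(t_1^2,\dots,t_d^2)$.

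Put $W=M/(t_1^2,\dots,t_{i-1}^2)M$ and $t=t_i$. There is a morphism of exact sequences from
$$0\to W\xrightarrow{t^2}W\to W/t^2W\to0\qquad\text{to}\qquad 0\to W\xrightarrow{t}W\to W/tW\to0,$$
given by $t$ on the left and the identity in the middle. So, for any map $N\to W/t^2W$, the obstruction to lifting its reduction modulo $t$ to $W$ lies in $t\operatorname{Ext}^1_\Lambda(N,W)=0$. Apply this for $i=d,\dots,1$. No step changes the map modulo $\mathfrak m$. ∎

**Proposition 4.** Let $\Lambda$ be an isolated singularity of infinite type. There is a sequence $M_0\to M_1\to\cdots$ in $\operatorname{CM}\Lambda$ whose direct limit $M$ has the following properties.

(a) For every indecomposable $L\in\operatorname{CM}\Lambda$, each map $L\to M$ factors through $a_L$.

(b) Both $M$ and $\widehat M$ are indecomposable big CM modules.

(c) $\overline M$ has countably infinite dimension.

*Proof.* Fix an infinite set $\mathcal S$ of pairwise non-isomorphic indecomposables in $\operatorname{CM}\Lambda$. For $N\in\operatorname{CM}\Lambda$ and $x\in\overline N$, put
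$$\operatorname{supp}x=\{L\in\mathcal S:\ \bar f(x)\ne0\text{ for some }f:N\to L\}.$$
Applying a homomorphism to $x$ can only shrink its support.

For any module $W$, call $w\in\overline W$ *wide* if it is not the image of an element of finite support under any map $N\to W$ with $N\in\operatorname{CM}\Lambda$. We have three observations.

- For $W\in\operatorname{CM}\Lambda$, an element is wide exactly when its support is infinite. In particular, $\bar1\in\overline\Lambda$ is wide.
- The elements that are not wide form a subgroup, since $\operatorname{supp}(x,x')=\operatorname{supp}x\cup\operatorname{supp}x'$ in a direct sum.
- If $N\in\operatorname{CM}\Lambda$ and $x\in\overline N$ is wide, so is $\bar a_N(x)$. Indeed, all but finitely many $L\in\mathcal S$ are not summands of $N$, and every map from $N$ to such an $L$ factors through $a_N$.

*Construction.* Let $H$ be the functor $H(W)=W\oplus\overline W$. Start with $M_0=\Lambda$ and $x_0=\bar1$.

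Given a wide $x_i\in\overline{M_i}$, consider all maps $g:M_i\to N$ in $\operatorname{CM}\Lambda$ for which $\bar g(x_i)$ is wide. Since $H(M_i)$ is noetherian, we can choose one, $g_i:M_i\to N_i$, with $\ker H(g_i)$ maximal. Set
$$M_{i+1}=N_i^+,\qquad f_i=a_{N_i}g_i,\qquad x_{i+1}=\bar f_i(x_i).$$
Then $x_{i+1}$ is wide. The construction has the following property.

> $(*)$ If $W\in\mathcal B$ and $g:M_{i+1}\to W$ sends $x_{i+1}$ to a wide element, then $H(g)$ is injective on $\operatorname{im}H(f_i)$.

To see this, suppose $H(gf_i)(z)=0$. By Lemma 1, $g$ factors through a map $g':M_{i+1}\to N$ in $\operatorname{CM}\Lambda$ with $H(g'f_i)(z)=0$. The element $\bar g'(x_{i+1})$ is wide. Maximality gives $\ker H(g'f_i)=\ker H(g_i)$, and so $H(f_i)(z)=0$.

Let $M=\varinjlim M_i$, with structure maps $u_i$, and let $x\in\overline M$ be the common image of the $x_i$. Any preimage of $x$ under a map from a module in $\operatorname{CM}\Lambda$ maps to $x_j$ for large $j$. So $x$ is wide, and in particular nonzero. Thus $M$ is big CM, and so is $\widehat M$ by (F3).

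*Proof of (a).* A map $L\to M$ factors through some $M_i$. The composite $L\to M_i\to M_{i+1}$ is radical, so it factors through $a_L$.

*Proof of (b).* Let $e$ be an idempotent endomorphism of $M$. After possibly replacing $e$ by $1-e$, the element $\bar e(x)$ is wide. Applying $(*)$ to $eu_{i+1}$ shows that $e$ is injective on $\operatorname{im}u_i$ for all $i$. Hence $e=1$.

Now let $e$ be an idempotent endomorphism of $\widehat M$. It induces an idempotent $\bar e$ on $\overline M$, and again we may assume that $\bar e(x)$ is wide in $\overline M$. Lemma 3 gives $g:M_{i+1}\to M$ with $\bar g=\bar e\,\bar u_{i+1}$. By $(*)$, $\bar e$ is injective on $\operatorname{im}\bar u_i$. This holds for all $i$, so $\bar e=1$. Consequently
$$(1-e)\widehat M=(1-e)^n\widehat M\subseteq\mathfrak m^n\widehat M$$
for all $n$, and $e=1$.

*Proof of (c).* The dimension is at most countable. Suppose it is finite. Then $Y=\widehat M$ is finitely generated, so it is an indecomposable in $\operatorname{CM}\Lambda$. Lemma 3 gives a map $Y\to M$ whose composite with $M\to Y$ is the identity modulo $\mathfrak m$. That composite is an automorphism, by Nakayama's lemma. By (a) it factors through the radical map $a_Y$, a contradiction. ∎

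**Corollary 5.** An isolated singularity of infinite type has an indecomposable pure-injective big CM module that is not finitely generated.

*Proof.* Let $\mathcal D$ consist of those $W\in\mathcal B$ for which $\operatorname{Hom}(a_L,W)$ is surjective for every indecomposable $L\in\operatorname{CM}\Lambda$. The $a_L$ are maps of finitely presented modules, so $\mathcal D$ is definable. It contains the module $M$ of Proposition 4.

By (F4), $M$ is pure in a product of indecomposable pure-injectives from $\mathcal D$. Since $M\ne\mathfrak mM$ and $\mathfrak m$ is finitely generated, some factor $U$ satisfies $U\ne\mathfrak mU$. If $U$ were finitely generated, its identity would factor through $a_U$, which is impossible. ∎

## 5. Non-isolated singularities and Theorem A

Suppose that $\Lambda$ is not an isolated singularity. Then there are $N,L\in\operatorname{CM}\Lambda$, with $N$ indecomposable, such that $\operatorname{Ext}^1_\Lambda(N,L)$ has infinite length. For some $t\in\mathfrak m$, writing $L_t=L[1/t]$, we therefore have
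$$\operatorname{Ext}^1_\Lambda(N,L_t)\cong\operatorname{Ext}^1_\Lambda(N,L)_t\ne0.\tag{2}$$

**Proposition 6.** If $\Lambda$ is not an isolated singularity, then A(3) and A(4) both fail.

*Proof.* The noetherian $\Lambda_t$-module $L_t$ is a finite direct sum of indecomposables, and these are also indecomposable over $\Lambda$. By (2), one of them, $D$, occurs in a nonsplit exact sequence
$$0\to D\to E\xrightarrow{\pi}N\to0.$$
The module $E$ is countably generated and lies in $\mathcal B$. Since $D=tD$, we have $\overline E\cong\overline N\ne0$ and $D=\bigcap_nt^nE$. So $E$ is big CM. By Krull's intersection theorem, it is not finitely generated.

Suppose $E=E_1\oplus E_2$, and put $D_i=\bigcap_nt^nE_i$. Then $D=D_1\oplus D_2$ and $N=E_1/D_1\oplus E_2/D_2$. As $N$ is indecomposable, we may assume $E_2=D_2$. If $E_2\neq0$, then $E_2=D$ and the sequence splits. Hence $E$ is indecomposable, and A(3) fails.

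Choose $y\in E$ with $v=\pi(y)\notin\mathfrak mN$. For any module $W$, put
$$\psi(W)=\mathfrak mW+\{\varphi(v):\varphi\in\operatorname{Hom}_\Lambda(N,W)\}.$$
Membership in $\psi(W)$ is solvability of a fixed finite system of linear equations. So $\psi$ commutes with products, and $\psi(W')=W'\cap\psi(W)$ for pure submodules $W'\subseteq W$.

We have $y\notin\psi(E)$. Otherwise $\pi\varphi(v)\equiv v$ modulo $\mathfrak mN$ for some $\varphi:N\to E$. Then $\pi\varphi$ is not nilpotent modulo $\mathfrak m$, so it is invertible by (F1), and the sequence splits.

By (F4), there are an indecomposable pure-injective $U\in\mathcal B$ and a map $f:E\to U$ with $f(y)\notin\psi(U)$. In particular, $U\ne\mathfrak mU$. If $U$ were finitely generated, then $f(D)\subseteq\bigcap_nt^nU=0$. We would have $f=\varphi\pi$ and $f(y)=\varphi(v)\in\psi(U)$, a contradiction. So A(4) fails. ∎

**Proof of Theorem A.** Proposition 2(a) gives (1)⇒(2), and (2) clearly implies (3) and (4). In infinite type, both (3) and (4) fail. This follows from Proposition 4 and Corollary 5 for isolated singularities, and from Proposition 6 otherwise. ∎

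## 6. Indecomposable lattices

From now on, $R$ is regular.

**Lemma 7.** Let $M$ be an $R$-flat $\Lambda$-module with $\overline M$ of countably infinite dimension. There is a lattice $X\subseteq\widehat M$ of countably infinite rank with $\widehat X\cong\widehat M$. If $\widehat M$ is indecomposable, so is $X$.

*Proof.* Lift a basis of $\overline M$ to elements $e_1,e_2,\ldots$ of $M$. By flatness, they give a basis of each $M/\mathfrak m^nM$ over $R/\mathfrak m^n$. So $Y=\widehat M$ is, as an $R$-module, the module of sequences in $R$ that tend to $0$.

We claim that any $y_1,\dots,y_r\in Y$ lie in a finitely generated $R$-summand of $Y$. Write $y_k=(y_{kj})_j$ and $c_j=(y_{1j},\dots,y_{rj})\in R^r$. For some $s$, the submodule generated by all the $c_j$ is generated by $c_1,\dots,c_s$. Since $c_j\to0$, the Artin–Rees lemma lets us write
$$c_j=\sum_{l\le s}b_{lj}c_l,\qquad\text{with }\lim_{j}b_{lj}=0\text{ and }b_{lj}=\delta_{lj}\text{ for }j\le s.$$
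Then $b_l=(b_{lj})_j$ lies in $Y$, and $y_k=\sum_{l\le s}y_{kl}b_l$. Projection onto the first $s$ coordinates shows that the $b_l$ span a free summand. This proves the claim.

Put $F_0=0$. Recursively choose a finitely generated $R$-summand $F_i$ of $Y$ containing $\Lambda F_{i-1}+Re_i$. Then $X=\bigcup F_i$ is a $\Lambda$-submodule. Each $F_{i-1}$ is a summand of $F_i$, so $X$ is $R$-free of countable rank.

The map $\overline X\to\overline Y$ is injective because each $\overline{F_i}\to\overline Y$ is. It is surjective because $e_i\in X$. Thus $X/\mathfrak m^nX\to Y/\mathfrak m^nY$ is a map of free $R/\mathfrak m^n$-modules that is bijective modulo $\mathfrak m$, hence bijective. So $\widehat X\cong Y$.

Finally, $X$ is separated, so a nontrivial decomposition of $X$ induces one of $\widehat X$. ∎

**Lemma 8.** If $\Lambda$ is not an isolated singularity, some lattice of countable rank is not a direct sum of finitely generated modules.

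*Proof.* Take $N,L,t$ as in (2), and the telescope presentation
$$0\to L^{(\mathbb N)}\xrightarrow{\sigma}L^{(\mathbb N)}\to L_t\to0.$$
Let $\iota:L^{(\mathbb N)}\to\omega^{(\mathbb N)}$ be the $R$-split embedding (1). Then $(\sigma,\iota)$ is also $R$-split, so its cokernel $X$ is a lattice of countable rank. There is an exact sequence $0\to\omega^{(\mathbb N)}\to X\to L_t\to0$. Hence
$$\operatorname{Ext}^1_\Lambda(N,X)\cong\operatorname{Ext}^1_\Lambda(N,L_t)$$
is nonzero, and $t$ acts bijectively on it. If $X$ were a direct sum of finitely generated modules, this Ext module would be a direct sum of finitely generated $R$-modules. That contradicts Nakayama's lemma. ∎

**Proof of the equivalences in Theorem B.** Proposition 2(b) gives (1)⇒(2), and (2)⇒(3) is trivial. Lemma 8 gives (3)⇒(4). For an isolated singularity of infinite type, the module $M$ of Proposition 4 is $R$-flat. Lemma 7 then gives an indecomposable lattice of countably infinite rank, which proves (4)⇒(1). ∎

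**Proof of Theorem C.** The ring $A=\Lambda/\mathfrak m^n\Lambda$ is an order over the artinian ring $R/\mathfrak m^n$, and is trivially an isolated singularity. Apply the construction of Proposition 4 to $A$, taking for $\mathcal S$ the summands in the hypothesis. We obtain $A$-modules $Z_0\to Z_1\to\cdots$ and compatible wide elements $z_j\in\overline{Z_j}$.

For a $\Lambda$-module $W$, the word "wide" now refers to the $A$-module $W/\mathfrak m^nW$. Put
$$V_j(W)=\{\bar g(z_j):\ g\in\operatorname{Hom}_A(Z_j,W/\mathfrak m^nW)\}\subseteq\overline W.$$
These subgroups decrease with $j$, are preserved by homomorphisms, and commute with direct limits.

If $\bigcap_jV_j(W)$ contains a wide element, then $\overline W$ is infinite-dimensional. Indeed, by $(*)$, each space $\operatorname{im}(\overline{Z_j}\to\overline{Z_{j+1}})$ embeds in $\overline W$. The dimensions of these spaces are unbounded, by Proposition 4(c).

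For $N\in\operatorname{CM}\Lambda$, call $y\in\overline N$ *deep* if some map $N\to B$ with $B\in\mathcal B$ sends it to a wide element of $\bigcap_jV_j(B)$.

*Step 1: a deep element exists.* Choose distinct $T_j\in\mathcal S$ and maps $Z_j\to T_j$ sending $z_j$ to nonzero elements $b_j\in\overline{T_j}$. View $T_j$ as a summand of $N_j/\mathfrak m^nN_j$ with $N_j\in\operatorname{CM}\Lambda$. The module
$$B=\prod_jN_j\Big/\bigoplus_jN_j=\varinjlim_k\prod_{j\ge k}N_j$$
lies in $\mathcal B$. The class $b\in\overline B$ of $(b_j)$ lies in every $V_j(B)$.

Let $w$ be a preimage of $b$ under a map from a finitely generated $A$-module to $B/\mathfrak m^nB$. For large $k$, this map lifts to $\prod_{j\ge k}N_j/\mathfrak m^nN_j$ and sends $w$ to $(b_j)_{j\ge k}$. So $T_j\in\operatorname{supp}w$ for all $j\ge k$. Thus $b$ is wide, and $\bar1\in\overline\Lambda$ is deep.

*Step 2: a direct limit.* Start with $M_0=\Lambda$ and $y_0=\bar1$. Given a deep $y_i\in\overline{M_i}$, choose $g:M_i\to N$ in $\operatorname{CM}\Lambda$ with $\bar g(y_i)$ deep and with $\ker\bar g$ maximal subject to this.

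Apply Lemma 1 to a module witnessing that $\bar g(y_i)$ is deep. This gives a map $N\to M_{i+1}$ in $\operatorname{CM}\Lambda$ that sends $\bar g(y_i)$ to a deep element $y_{i+1}\in V_{i+1}(M_{i+1})$. Let $f_i:M_i\to M_{i+1}$ be the composite.

Put $M=\varinjlim M_i$, with structure maps $u_i$. Deep elements are wide, so the common image $y\in\overline M$ of the $y_i$ is wide. It lies in every $V_j(M)$. Therefore $\overline M$ has countably infinite dimension.

*Step 3: $\widehat M$ is indecomposable.* Let $e$ be an idempotent endomorphism of $\widehat M$. We may assume that $\bar e(y)$ is wide. It also lies in every $V_j(\widehat M)$.

Suppose $\bar e\,\bar u_i(w)=0$. By (F3) and Lemma 1, the map $eu_{i+1}:M_{i+1}\to\widehat M$ factors through some $g':M_{i+1}\to N'$ in $\operatorname{CM}\Lambda$ with $\bar g'\bar f_i(w)=0$. The element $\bar g'(y_{i+1})$ is deep, so maximality gives $\bar f_i(w)=0$. Thus $\bar e$ is injective, and $e=1$ as before. Lemma 7 now supplies the required lattice.

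For the last assertion of the theorem, note that infinitely many of the given indecomposables $N$ share the same integer $n$ in Lemma 3. By that lemma and (F1), every endomorphism of $N/\mathfrak m^nN$ is invertible or nilpotent, so this module is indecomposable. An isomorphism between two such reductions agrees modulo $\mathfrak m$ with a map between the lattices, and that map must be an isomorphism. So the reductions are pairwise non-isomorphic. ∎

**Example 9.** Let $R$ be a complete discrete valuation ring with uniformizer $\pi$, and let $\Lambda=R[\varepsilon]/(\varepsilon^2)$. *This order has infinite type, but every indecomposable lattice has rank at most two.*

For $n\ge0$, consider the lattice $Rv\oplus Rz$ with $\varepsilon v=\pi^nz$ and $\varepsilon z=0$. It is indecomposable, and $\ker\varepsilon/\operatorname{im}\varepsilon\cong R/\pi^n$. So $\Lambda$ has infinite type.

Let $X$ be any lattice. If $\varepsilon X=0$, then $X$ is a direct sum of lattices of rank one. Otherwise put $Z=\ker\varepsilon$. Since $\varepsilon X$ is $R$-free, we can write $X=F\oplus Z$ over $R$. Take $n$ maximal with $\varepsilon F\subseteq\pi^nZ$, and choose $v\in F$ with $\varepsilon v=\pi^nz$ and $z\notin\pi Z$. Choose an $R$-linear map $\lambda:Z\to R$ with $\lambda(z)=1$, and put $\mu=\pi^{-n}\lambda\varepsilon:F\to R$. Then
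$$X=(Rv\oplus Rz)\oplus(\ker\mu\oplus\ker\lambda)$$
is a decomposition of $\Lambda$-modules.

I do not know whether the hypothesis of Theorem C is also necessary.

## 7. Every lattice is accessible

We recall the definition from [PR]. Put $\mathcal K_0=\operatorname{Add}(\operatorname{CM}\Lambda)$. Let $\mathcal K_{n+1}$ consist of the kernels of surjections from a module in $\mathcal K_n$ onto a module in $\mathcal K_0$. The *accessible* modules are the members of $\mathcal K=\bigcup_n\mathcal K_n$. They are clearly lattices.

By [PR, Proposition 5.1], $\mathcal K$ is closed under extensions and kernels of surjections. It is also closed under summands. Indeed, if $X\oplus X'\in\mathcal K_n$, then $Z=(X\oplus X')^{(\mathbb N)}\in\mathcal K_n$, and $X$ is the kernel of a surjection $Z\cong X\oplus Z\to Z$.

Let $\mathcal T$ be the class of $\Lambda$-modules $W$ with $\Omega^nW\in\mathcal K$ for some $n\geq 0$, and hence for all larger $n$. It is closed under summands and contains all direct sums of finitely generated modules. An exact sequence $0\to W'\to W\to W''\to0$ yields exact sequences
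$$0\to\Omega^nW'\to\Omega^nW\to\Omega^nW''\to0,$$
$$0\to\Omega^{n+1}W''\to\Omega^nW'\oplus P\to\Omega^nW\to0,\tag{3}$$
with $P$ projective. So if two of $W',W,W''$ lie in $\mathcal T$, so does the third.

The next proof adapts the method of Iyengar and Takahashi [IT] to arbitrary modules.

**Lemma 10.** Every $\Lambda$-module lies in $\mathcal T$.

*Proof.* Otherwise, choose a two-sided ideal $I$ that is maximal such that some $\Lambda/I$-module lies outside $\mathcal T$. This ideal is prime. Indeed, if $I_1I_2\subseteq I$ with $I_1,I_2\supsetneq I$, then $I_2W$ and $W/I_2W$ lie in $\mathcal T$ for every $\Lambda/I$-module $W$.

The centre $C$ of $A=\Lambda/I$ is therefore a complete local domain. By the Cohen structure theorem, refined by Gabber in positive characteristic [GO, Théorème 7.1], $C$ is finite over a regular local subring $S$ with separable extension of fraction fields. So the simple algebra $A\otimes_S\operatorname{Frac}S$ is separable over $\operatorname{Frac}S$. Clearing denominators in a separability idempotent gives an element $\sum a_i\otimes b_i\in A\otimes_SA$ with
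$$\sum aa_i\otimes b_i=\sum a_i\otimes b_ia\quad(a\in A),\qquad s_0:=\sum a_ib_i\in S\setminus\{0\}.$$
There is also a nonzero $s_1\in S$ such that multiplication by $s_1$ on $A$ factors through a free $S$-module. Then $s_1$ kills $\operatorname{Ext}^i_S(Q,-)$ for all $i>0$ and all free $A$-modules $Q$.

Let $W$ be an $A$-module. Put $r=\dim S+1$, and let $Z$ be the $r$-th syzygy of $W$ in a free $A$-resolution. Since $\operatorname{Ext}_S^{r+1}(W,-)=0$, dimension shifting shows that $s_1^r$ kills $\operatorname{Ext}^1_S(Z,-)$.

Choose a surjection $p:Q\to Z$ with $Q$ free over $A$. There is an $S$-linear map $\sigma:Z\to Q$ with $p\sigma=s_1^r$. The map
$$\tau(z)=\sum a_i\sigma(b_iz)$$
is $A$-linear, and $p\tau$ is multiplication by $s=s_0s_1^r$. The element $s$ is regular on $Z$, because $Z$ lies in a free $A$-module. Hence
$$\ker(Q\to Z/sZ)=\ker p\oplus\tau(Z),\qquad\tau(Z)\cong Z.$$
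Now $Q\in\mathcal T$, and $Z/sZ\in\mathcal T$ by maximality of $I$. Thus $Z\in\mathcal T$, and so $W\in\mathcal T$. This contradicts the choice of $I$. ∎

**End of the proof of Theorem B.** There is a single $n$ with $\Omega^nW\in\mathcal K$ for all $W$. Otherwise we could choose $W_n$ with $\Omega^nW_n\notin\mathcal K$, and $\bigoplus W_n$ would contradict Lemma 10.

Take the least $n\geq0$ such that $\Omega^nX\in\mathcal K$ for all lattices $X$, and suppose $n\ge1$. Applying (3) to (1) gives
$$0\to\Omega^nX'\to\Omega^{n-1}X\oplus P\to\Omega^{n-1}(\omega^{(I)})\to0.$$
Both end terms lie in $\mathcal K$. So $\Omega^{n-1}X\in\mathcal K$ for every lattice $X$, contradicting minimality. Hence $n=0$, and every lattice is accessible. ∎
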